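# A MAXIMUM PRINCIPLE FOR NUCLEAR GLUON DISTRIBUTIONS IN THE DGLAP APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constraint that the scaling violations of $F_2$ place on nuclear gluons is derived without a parametrization and without a small-$x$ approximation. In lowest order, the gluon ratio at a scale $Q$ is shown to be a weighted mean of two ratios measurable at a lower scale $Q_0$, those of the quark singlet and of a subtracted slope of $F_2$. The weights are non-negative if and only if $\alpha_s(Q_0)/\alpha_s(Q)\ge e^{\beta_0/12}\approx2$. For the number of gluons above $x$ they are non-negative at all $Q\ge Q_0$, and the exact condition is found for all intermediate resolutions. The gluon ratio then lies within the range of the measured ratios, whose errors are not amplified. Beyond the threshold, the violation of these bounds at NLO and NNLO is smaller than any power of $\alpha_s$.

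## 1 Introduction

At leading twist, a hard cross section in a collision of nuclei $A$ and $B$ takes the form

$$
d\sigma_{AB}=\sum_{i,j}f_i^A(x_1,Q^2)\otimes f_j^B(x_2,Q^2)\otimes d\hat\sigma_{ij}. \tag{1}
$$

All nuclear effects reside in the nuclear parton distributions (nPDF) $f_i^A$, which follow the DGLAP equations [2]. In deep inelastic scattering (DIS) the quarks are seen directly, and the gluons mainly through the $Q^2$ dependence of $F_2$.

Eskola, Honkanen, Kolhinen, Ruuskanen and Salgado [1] showed that scale independent parametrizations miss the rise of $F_2^{\rm Sn}/F_2^{\rm C}$ with $Q^2$ observed by the NMC [3]. Following Gousset and Pirner [4], they interpreted this rise with the approximation of Prytz [5], which gives, for the nuclear ratios of $F_2$ and of the gluon,

$$
\frac{\partial R_{F_2}(x,Q^2)}{\partial\ln Q^2}>0\quad\Longrightarrow\quad R_G(2x,Q^2)>R_{F_2}(x,Q^2). \tag{2}
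$$

They concluded that gluons are unlikely to be much more shadowed than $F_2$. This was then checked numerically for four parametrizations [6].

Later work has taken two directions. The global analyses EPPS21, nNNPDF3.0 and nCTEQ26 [7] use far more data. Their error bands refer to chosen families of inputs, and global fits still differ on the amount of gluon shadowing and antishadowing [8]. On the analytic side, Block, Durand and McKay [9] solved the lowest order equation for the gluon exactly, and such inversions now reach order $\alpha_s^2$ [10]. The evolution can also be written for observables alone [11]. These inversions contain $x$ derivatives of the data and oscillating kernels, so an error band on the data does not give a band on the gluon.

The purpose of this note is to replace Eq. (2) by exact two-sided bounds that hold for every input, and to find precisely where they hold. We show that inversion followed by enough evolution is a *positive* operation. The inversion [9] and the positivity of the evolution itself [12] are known. To our knowledge, the positivity of their product is new. No fit to data is made.

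### 1.1 DIS and nPDF

All distributions are per nucleon. A superscript $A$ marks the nucleus, and quantities without it belong to a reference target, such as deuterium. We write

$$
G=xg,\qquad \Sigma=\sum_q x(q+\bar q),\qquad e_{\rm tot}^2=\sum_q e_q^2 .
$$

The inputs at $Q_0$ are arbitrary continuous non-negative functions on $0<x\le1$. The reference inputs are strictly positive for $x<1$. As in [1], the tails at $x>1$ are neglected. The evolution variable is

$$
t=\frac{2}{\beta_0}\ln\frac{\alpha_s(Q_0)}{\alpha_s(Q)},\qquad \beta_0=11-\frac23n_f, \tag{3}
$$

so that $dt=(\alpha_s/2\pi)\,d\ln Q^2$ in lowest order (LO). Quarks are treated as massless.

The LO equation for $F_2$ can be written as

$$
H(x)\equiv\frac1{e_{\rm tot}^2}\Big[\frac{\partial F_2}{\partial t}-P_{qq}\otimes F_2\Big]
=\int_x^1dz\,[z^2+(1-z)^2]\,G(x/z). \tag{4}
$$

The *subtracted slope* $H$ is the driving term of Ref. [9]. It is determined by $F_2$ alone, for any flavour composition, and it is non-negative. Our data are the ratios

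$$
R_H(x)=H^A/H,\qquad R_\Sigma(x)=\Sigma^A/\Sigma \tag{5}
$$

at the scale $Q_0$, in a window $x_0\le x\le1$.

To describe the resolution in $x$ at which the gluon is examined, we set $G_0=G$ and

$$
G_\sigma(x,t)=\frac1{\Gamma(\sigma)}\int_x^1dx'\,\ln^{\sigma-1}\!\Big(\frac{x'}x\Big)\,g(x',t)\quad(\sigma>0),\qquad
R_G^\sigma=\frac{G_\sigma^A}{G_\sigma}. \tag{6}
$$

Thus $R_G^0=R_G$ is the usual gluon ratio, and $R_G^1$ is the ratio of the numbers of gluons above $x$.

## 2 The DGLAP analysis

Let $y=\ln(1/x)$. The evolution acts by convolutions $(k*f)(y)=\int_0^y du\,k(u)f(y-u)$, so the solution at $x$ depends only on the input at $x'\ge x$. Convolutions become products under the transform

$$
{\cal L}[k](n)=\int_0^\infty dy\,e^{-ny}k(y),
$$

where $n+1$ is the usual Mellin index. Inside ${\cal L}$ we write $z=e^{-y}$.

We call a transform *positive* if its kernel is a non-negative measure, and write $k\succeq k'$ if $k-k'$ is positive. Sums, products and parameter integrals of positive transforms are positive. For $r\ge0$ we have $n^{-r}\succeq(n+2)^{-r}\succeq0$. Expanding the exponential shows that

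$$
\exp{\cal L}[\mu]\succeq1\qquad\text{for bounded }\mu\ge0. \tag{7}
$$

This is the standard construction of infinitely divisible measures [13].

### 2.1 Quarks and antiquarks

The singlet evolves as $(\Sigma,G)^T(t)=E(t)(\Sigma,G)^T(0)$, where

$$
E(t)=\exp\Big[t\begin{pmatrix}\gamma_{qq}&n_fp\\ \gamma_{gq}&\gamma_{gg}\end{pmatrix}\Big]. \tag{8}
$$

With $C_F=4/3$, the entries are [2]

$$
\begin{aligned}
p&=\frac{n^2+3n+4}{(n+1)(n+2)(n+3)}={\cal L}\big[z^3+z(1-z)^2\big],\\
\gamma_{gq}&=C_F\frac{n^2+3n+4}{n(n+1)(n+2)}=C_F\,{\cal L}\big[1+(1-z)^2\big],\\
\gamma_{qq}&=C_F\Big[\frac32+\frac1{(n+1)(n+2)}-2\psi(n+2)-2\gamma_E\Big],\\
\gamma_{gg}&=6\Big[\frac1{n(n+1)}+\frac1{(n+2)(n+3)}-\psi(n+2)-\gamma_E\Big]+\frac{\beta_0}2 .
\end{aligned} \tag{9}
$$

Eq. (4) reads $H=pG$. Binet's formula, $\ln(n+2)-\psi(n+2)={\cal L}[z^2/(1-z)-z^2/y]$, gives

$$
\begin{aligned}
\gamma_{qq}&=c_q-\tfrac83\ln(n+2)+\tfrac83{\cal L}[\mu_q],&\qquad \mu_q&=\frac{z(1+z^2)}{2(1-z)}-\frac{z^2}y,\\
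\gamma_{gg}&=c_g-6\ln(n+2)+6{\cal L}[\mu_g],& \mu_g&=\frac{(1-z+z^2)^2}{1-z}-\frac{z^2}y,
\end{aligned} \tag{10}
$$

with $c_q=2-8\gamma_E/3$ and $c_g=\beta_0/2-6\gamma_E$.

Both $\mu_q$ and $\mu_g$ are bounded, since the poles at $y=0$ cancel. Both are non-negative, since $1+z^2\ge2z$ and $1-z\le y$. By Eq. (7),

$$
e^{t\gamma_{qq}}\succeq e^{c_qt}(n+2)^{-8t/3},\qquad e^{t\gamma_{gg}}\succeq e^{c_gt}(n+2)^{-6t}. \tag{11}
$$

Expanding $E$ in its off-diagonal entries, we recover the known positivity of all its elements [12]. Its differential equation also gives

$$
E_{gq}(t)=\gamma_{gq}\int_0^tds\,e^{s\gamma_{gg}}E_{qq}(t-s),\qquad E_{qq}(t)\succeq e^{t\gamma_{qq}}, \tag{12}
$$

$$
E_{gg}(t)=e^{t\gamma_{gg}}+n_f\,p\int_0^tds\,E_{gq}(t-s)\,e^{s\gamma_{gg}}. \tag{13}
$$

The momentum density $f$ of any quark or antiquark obeys $\partial_tf=\gamma_{qq}f+pG/2$. Hence

$$
f(t)=e^{t\gamma_{qq}}f(0)+\frac12\int_0^tds\,e^{(t-s)\gamma_{qq}}\big[E_{gg}(s)H(0)+pE_{gq}(s)\Sigma(0)\big]. \tag{14}
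$$

All kernels here are positive. At every $t\ge0$, each quark ratio is therefore a weighted mean of $R_H$ and the input quark ratios.

### 2.2 Gluons

For the gluon a division by $p$ cannot be avoided:

$$
G_\sigma(t)=W_H\,H(0)+W_\Sigma\,\Sigma(0),\qquad W_H=\frac{E_{gg}(t)}{n^\sigma p},\qquad W_\Sigma=\frac{E_{gq}(t)}{n^\sigma}. \tag{15}
$$

Apply this to the nucleus, insert $H^A=R_HH$ and $\Sigma^A=R_\Sigma\Sigma$, and divide by the same equation for the reference. The result is

$$
R_G^\sigma(x,t)=\int_{[x,1]}R_H(x')\,dw_H(x')+\int_{[x,1]}R_\Sigma(x')\,dw_\Sigma(x'), \tag{16}
$$

where, with $u=\ln(x'/x)$,

$$
dw_H=\frac{H(x',0)\,W_H(du)}{G_\sigma(x,t)},\qquad dw_\Sigma=\frac{\Sigma(x',0)\,W_\Sigma(du)}{G_\sigma(x,t)}. \tag{17}
$$

The weights add up to one and do not depend on the nucleus. The kernel $W_\Sigma$ is positive. The difficulty lies in $W_H$, because

$$
\frac1p=n+3-\frac{2n+6}{n^2+3n+4} \tag{18}
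$$

contains a derivative and an oscillating kernel. In general $W_H$ is only a distribution.

**Theorem 1 (maximum principle).** *Consider LO evolution, with $\sigma\ge0$, $t\ge0$ and $x_0\le x<1$.*

*(a) If $\sigma+6t\ge1$, the weights (17) are non-negative. Hence, for every nuclear input,*

$$
\inf_{x\le x'<1}\min\{R_H,R_\Sigma\}\ \le\ R_G^\sigma(x,t)\ \le\ \sup_{x\le x'<1}\max\{R_H,R_\Sigma\}. \tag{19}
$$

*(b) If $\sigma+6t<1$, Eq. (19) fails for every reference target. There is a non-negative input, with the momentum and baryon number of the reference, that has $R_\Sigma=1$ and $R_H\ge1$ throughout the window but $R_G^\sigma(x,t)<1$.*

**Proof of (a).** By Eq. (13),

$$
W_H=\frac{e^{t\gamma_{gg}}}{n^\sigma p}+\frac{n_f}{n^\sigma}\int_0^tds\,E_{gq}(t-s)\,e^{s\gamma_{gg}}. \tag{20}
$$

The second term is positive. We treat the first term at the two ends of the line $\sigma+6t=1$ and then interpolate.

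The zeros of $p$ are $-3/2\pm i\omega$, with $\omega=\sqrt7/2$. From $\ln[(n+a)/(n+b)]={\cal L}[(e^{-by}-e^{-ay})/y]$ and Eq. (10) we obtain

$$
\frac1{np}=\exp{\cal L}[m_0],\qquad \frac{e^{\gamma_{gg}/6}}p=e^{c_g/6}\exp{\cal L}[m_1], \tag{21}
$$

with the bounded functions

$$
\begin{aligned}
m_0&=\frac1y-\frac{z+z^2+z^3-2z^{3/2}\cos\omega y}y,\\
m_1&=\frac{(1-z+z^2)^2}{1-z}-\frac{z+z^2+z^3-2z^{3/2}\cos\omega y}y .
\end{aligned} \tag{22}
$$

The key point is that both are non-negative. Put $d=\cosh(y/2)-1$ and $v=\sinh(y/2)$. Then

$$
\frac{y^2}8\le d\le\frac{v^2}2,\qquad \cos\omega y\ge1-\frac78y^2\ge1-7d .
$$

Since $\sinh(3y/2)=3v+4v^3$,

$$
\begin{aligned}
\frac{y\,m_0}{z^{3/2}}&=2\sinh\frac{3y}2-2(1+d)+2\cos\omega y\\
&\ge6v+8v^3-16d\ \ge\ 2v\,[\,2+(2v-1)^2\,]\ \ge0 .
\end{aligned} \tag{23}
$$

For $m_1$ we use three further inequalities,

$$
\frac{y/2}{\sinh(y/2)}\ge\frac1{1+d},\qquad 2\cosh y-1\ge1+8d,\qquad z^{3/2}\le\frac1{1+d}.
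$$

They follow from $\tanh(y/2)\le y/2$, from $2\cosh y-1=1+8d+4d^2$, and from $1+d\le e^{y/2}$, respectively. Then

$$
\begin{aligned}
\frac{y\,m_1}{z^{3/2}}&=\frac{y/2}{\sinh(y/2)}(2\cosh y-1)^2-z^{3/2}-2(1+d)+2\cos\omega y\\
&\ge\frac{(1+8d)^2-1}{1+d}-16d=\frac{48d^2}{1+d}\ \ge0 .
\end{aligned} \tag{24}
$$

Now let $\theta=\min(1,6t)$. Raise the two identities (21) to the powers $1-\theta$ and $\theta$, and use Eq. (10) for the remaining evolution. This gives

$$
\frac{e^{t\gamma_{gg}}}{n^\sigma p}=\frac{e^{c_gt}\,\exp{\cal L}\big[(1-\theta)m_0+\theta m_1+(6t-\theta)\mu_g\big]}{n^{\sigma+\theta-1}\,(n+2)^{6t-\theta}}. \tag{25}
$$

If $\sigma+6t\ge1$, both exponents in the denominator are non-negative. By Eq. (7), the expression (25) is then positive, and in fact

$$
W_H\succeq e^{c_gt}(n+2)^{-(\sigma+6t-1)}. \tag{26}
$$

This proves (a).

**Proof of (b).** Let $\rho=\sigma+6t<1$ and $y=\ln(1/x)$. Keep the input quarks equal to those of the reference, and change the subtracted slope by

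$$
\Delta H(y')=\epsilon\,\chi\Big(\frac{y'-y}\delta\Big),\qquad 0<\delta<y/4 .
$$

Here $\chi\ge0$ is smooth, nonzero and supported in $(-2,2)$. By Eq. (18), the corresponding change of the input gluon is $\Delta G=(\epsilon/\delta)\chi'+O(\epsilon)$ in the window, uniformly in $\delta$. It vanishes for $y'<y-2\delta$.

If $\rho=0$, choose $\chi'(0)<0$. Then $\Delta G(y)<0$ for small $\delta$.

If $0<\rho<1$, take the support of $\chi$ inside $(-2,-1)$. The functions $\mu_g$ and $p(y)$ are bounded. Eqs. (10) and (13) therefore show that the kernel of $n^{-\sigma}E_{gg}$ is $e^{c_gt}u^{\rho-1}/\Gamma(\rho)+O(1)$ at small $u$. An integration by parts gives

$$
\Delta G_\sigma(x,t)=\epsilon\Big[-\frac{(1-\rho)\,e^{c_gt}}{\Gamma(\rho)\,\delta^{1-\rho}}\int_1^2du\,u^{\rho-2}\chi(-u)+O(1)\Big], \tag{27}
$$

which is negative for small $\delta$.

Fix such a $\delta$. The reference gluon is bounded away from zero on the part of the window where $\Delta G\neq0$, so the new gluon is non-negative for small $\epsilon$. The $O(\epsilon)$ change in momentum can be compensated in the gluon below $x_0$, which affects nothing in the window. The baryon number is unchanged. ∎

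Part (a) also holds across flavour thresholds, with $t=\int(\alpha_s/2\pi)\,d\ln Q^2$. The LO distributions are continuous there, and $n_f$ enters only through $c_g$ and as the coefficient of $p$. Eq. (20) thus keeps its form, with a time-ordered $E_{gq}$, with $n_f$ under the integral, and with $c_gt$ replaced by $\int c_g\,dt$.

### 2.3 The bounds

We summarize the consequences in the different regions of $Q$.

- **At $Q\ge Q_*$** the bounds hold for $R_G$ itself, point by point in $x$. The scale $Q_*$ corresponds to $t=1/6$, that is,
$$
\alpha_s(Q_0)/\alpha_s(Q_*)=e^{\beta_0/12}. \tag{28}
$$
For four flavours this is $e^{25/36}\approx2.00$, so $Q_*\approx Q_0^2/\Lambda$. With $Q_0^2=2.25\ {\rm GeV}^2$, as in [1], and $\Lambda=0.2$ GeV, one has $Q_*\approx11$ GeV. If $R_H$ and the input quark ratios lie in $[r_-,r_+]$, then by Eqs. (14) and (19) so does the nuclear modification of every LO $pA$ cross section that probes $x\ge x_0$ at these scales.

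- **At $Q_0<Q<Q_*$** the finest resolution (6) at which the bounds hold is $\sigma=1-6t$. They also hold for the rapidity-integrated luminosity $f^p*G^A$ whenever the momentum density $f^p$ of the projectile parton is non-increasing in $x$. In that case $df^p/dy$ is a non-negative measure, and $f^p*G^A=(df^p/dy)*G_1^A$.

- **At $Q=Q_0$** the bounds hold for the number of gluons above $x$. Partial fractions for $1/(np)$ give
$$
\int_x^1dx'\,g(x')=H(x)+\int_x^1\frac{dx'}{x'}\Big[\frac32+e^{-3u/2}\Big(\frac32\cos\omega u+\frac{\sin\omega u}{4\omega}\Big)\Big]H(x'). \tag{29}
$$
They hold also for the gluon momentum above $x_0$, which equals $x_0G_1(x_0)+\int_{x_0}^1G_1\,dx$. The sum rule then bounds the total momentum in the unmeasured region $x<x_0$ from both sides.

In practice Eq. (16) is more useful than Eq. (19). If the ratios lie in $x$ dependent bands, inserting the lower and upper edges in Eq. (16) gives lower and upper bounds on $R_G^\sigma$. In particular, *an error of at most $\epsilon$ in $R_H$ and $R_\Sigma$ produces an error of at most $\epsilon$ in $R_G^\sigma$.*

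Neither this constant nor Eq. (19) can be improved. Multiply all reference inputs in the window by a number $r>0$ such that they still carry less than the total momentum. Then $R_H=R_\Sigma=R_G^\sigma=r$ there, and the momentum and baryon number can be restored below $x_0$.

Positive weights also allow incomplete information to be used. For an isoscalar target with three flavours, $\Sigma=\frac{18}5F_2+\frac35x(s+\bar s)$, so $R_\Sigma$ is a mean of $R_{F_2}$ and the strange quark ratio. With no flavour information one still has $\frac94F_2\le\Sigma\le9F_2$. Moreover, Eq. (4) gives

$$
\frac{H(x)}{x^3}=\int_x^1\frac{dx'}{x'^4}\Big[1+\Big(\frac{x'}x-1\Big)^2\Big]G(x'), \tag{30}
$$

which is non-increasing in $x$ for any target. Finitely many values of $H^A$ therefore enclose it at all $x$ above the lowest measured point.

### 2.4 Higher orders

We now fix $n_f$ and work in the $\overline{\rm MS}$ scheme. With $a=\alpha_s/2\pi$ and $t$ defined by Eq. (3), we have $a=a_0e^{-\beta_0t/2}$. Let $\Gamma_{ij}(a)$ be the evolution kernels with respect to $t$, with $\Gamma_{qq}=\Gamma_{ns}+\Gamma_{ps}$. Through NNLO,

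$$
F_2=C_{ns}\,q_{ns}+\frac{e_{\rm tot}^2}{n_f}F_\Sigma,\qquad F_\Sigma=(C_{ns}+C_{ps})\Sigma+C_gG. \tag{31}
$$

As data we take the singlet structure function $F_\Sigma$, in place of $\Sigma$, and

$$
H=\frac{(\partial_t-K)F_2}{e_{\rm tot}^2}=\frac{(\partial_t-K)F_\Sigma}{n_f},\qquad K=\Gamma_{ns}+\partial_t\ln C_{ns}. \tag{32}
$$

Here $K$ is the physical non-singlet kernel [11], which removes the first term of $F_2$.

At fixed $t$, the kernels in Eq. (15) become power series $\sum_ja_0^jW^{(j)}$. We define the N$^k$LO gluon by truncating these series at $j=k$. Other prescriptions differ from this one at order $a_0^{k+1}$.

**Theorem 2.** *Let $k\le2$, $t>0$ and $\sigma+6t>1$. Fix $x$ and continuous reference data, positive for $x'<1$. There are constants $C,c,b>0$, independent of the nucleus, with the following property for small $a_0$. If both measured ratios lie in $[r_-,r_+]$ for $x'\ge x$, then at N$^k$LO*

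$$
r_--\eta\,(r_+-r_-)\le R_G^\sigma(x,t)\le r_++\eta\,(r_+-r_-),\qquad \eta=C\exp\big(-c\,a_0^{-b}\big). \tag{33}
$$

**Proof.** We show that each correction is bounded by the LO kernel times a power of $\ell(y)=\ln(e+1/y)$. Throughout, $0<y\le\ln(1/x)$, and constants may change from line to line.

*Large-$n$ behaviour.* Let $\Omega$ be the sector $|\arg(n-2)|\le3\pi/4$. It contains no zero of $p$. Write $f\in{\cal O}_r$ if $f$ is analytic on $\Omega$ and $|f|\le C|n|^{-r}\ln^q(2+|n|)$ there for some $q$. For $r>0$, inverting the transform along $n=2+(1+\xi e^{\pm3\pi i/4})/y$, with $\xi\ge0$, gives

$$
|f(y)|\le C\,y^{r-1}\ell^q. \tag{34}
$$

We need the following properties of the splitting functions through three loops [14] and the coefficient functions through two loops [15]. Apart from $\delta(1-z)$ terms and plus prescriptions, they are harmonic polylogarithms with rational coefficients, singular only at $z=0,\pm1$. As $z\to1$ they are bounded by $(1-z)^{r-1}$ times logarithms. Here $r=0$ for the non-singlet and $gg$ functions, $r=1$ for the off-diagonal ones, and $r=2$ for the pure singlet ones. Rotating the $y$ integration to $\arg y=\mp\pi/3$ then gives, order by order,

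$$
\Gamma_{ns},\Gamma_{gg},C_{ns}\in{\cal O}_0,\qquad \Gamma_{qg},\Gamma_{gq},C_g\in{\cal O}_1,\qquad \Gamma_{ps},C_{ps}\in{\cal O}_2. \tag{35}
$$

*Upper bounds.* Let ${\cal M}$ be the set of $2\times2$ matrices with entries in ${\cal O}_0$ and lower left entry in ${\cal O}_2$. It is closed under multiplication. The vector $\phi=(\Sigma,pG)^T$ obeys

$$
\partial_t\phi=\Big[{\rm diag}(\gamma_{qq},\gamma_{gg})+\sum_{j\ge0}a^jV_j\Big]\phi,\qquad V_0=\begin{pmatrix}0&n_f\\p\gamma_{gq}&0\end{pmatrix},\qquad V_j\in{\cal M}.
$$

The data are $(F_\Sigma,H)^T=M\phi$, where $M=1+O(a)$ has entries in ${\cal O}_0$. The non-singlet terms cancel in the lower left entry by the choice of $K$, leaving

$$
n_fM_{21}=(\partial_t+\Gamma_{ns}-K)C_{ps}+(C_{ns}+C_{ps})\Gamma_{ps}+C_g\Gamma_{gq}\in{\cal O}_2 .
$$

Thus the coefficients of $M$, and hence those of $M^{-1}$, lie in ${\cal M}$.

Now apply $M^{-1}$ to the data and expand the subsequent evolution in the $V_j$. At a given order in $a_0$, the number of insertions with $j\ge1$ is bounded. The sum over insertions of the bounded matrix $V_0$ converges factorially. On $\Omega$, the functions $\gamma_{qq}+\frac83\ln n$ and $\gamma_{gg}+6\ln n$ are bounded.

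Consider a term contributing to the second component, $pG(t)$. If it stays in that component throughout, it lies in ${\cal O}_{6t}$. Otherwise it contains a lower left entry and lies in ${\cal O}_{2+8t/3}$. Every term starting from $F_\Sigma$ is of the second kind. Dividing by $n^\sigma p$, we obtain

$$
W_\Sigma^{(j)}\in{\cal O}_\lambda,\quad W_H^{(j)}\in{\cal O}_\kappa,\qquad \lambda=\sigma+1+\tfrac83t,\quad\kappa=\min(\sigma+6t-1,\lambda)>0. \tag{36}
$$

*Lower bounds.* Eqs. (11) and (12), together with $\gamma_{gq}\succeq C_F/(n+2)$, give

$$
W_\Sigma^{(0)}\succeq c\int_0^tds\,(n+2)^{-\lambda-10s/3}.
$$

Since $y^{10s/3}\ge e^{-1}$ for $10s/3\le1/\ell$, it follows that $W_\Sigma^{(0)}(y)\ge c\,y^{\lambda-1}/\ell$.

The second term of Eq. (20) contains two such integrations and is at least $c\,y^{\lambda-1}/\ell^2$. Combining this with Eq. (26), we get $W_H^{(0)}(y)\ge c\,y^{\kappa-1}/\ell^2$.

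*Conclusion.* Comparison with Eqs. (34) and (36) gives $|W^{(j)}|\le C\ell^qW^{(0)}$ for both kernels and some $q>0$. Hence, for $a_0\le1$,

$$
\sum_{j\le k}a_0^jW^{(j)}(y)\ \ge\ W^{(0)}(y)\,\big[1-Ca_0\ell^q\big].
$$

For small $a_0$, the truncated kernels can thus be negative only at $y<y_*=\exp(-c\,a_0^{-1/q})$. By Eq. (34), their negative parts have integrals of at most $Cy_*^{\kappa/2}$.

The reference data are bounded, and the denominator in Eq. (17) tends to its positive LO value. The weights therefore add up to one and have total negative mass at most $\eta$, with $b=1/q$. Eq. (33) follows. ∎

## 3 Comparison of different gluon constraints

We return to LO and compare Theorem 1 with other ways of constraining the gluon in DIS.

### 3.1 The Prytz relation

For smooth inputs, inserting $F_2^A=R_{F_2}F_2$ in Eq. (4) gives the exact identity

$$
F_2\,\frac{\partial R_{F_2}}{\partial t}=e_{\rm tot}^2H\,(R_H-R_{F_2})+D, \tag{37}
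$$

$$
D(x)=C_F\int_x^1dz\,\frac{1+z^2}{1-z}\,F_2(x/z)\,\big[R_{F_2}(x/z)-R_{F_2}(x)\big].
$$

The relation used in [1, 6] follows on dropping $D$ and setting $H(x)\approx\frac23G(2x)$ for both targets, with $e_{\rm tot}^2=10/9$.

The term $D$ is measurable. Where it is positive, part of the observed slope comes from quarks at larger $x$ and says nothing about gluons.

Even when $D=0$, Eq. (2) requires an assumption on the shape of the gluon. Take the example of Theorem 1(b) with $\sigma=t=0$, placed at $2x$, and multiply its gluon in the window by a constant slightly above one. Then $R_{F_2}=1$ and its slope is strictly positive for $x_0\le x'<1$, but $R_G(2x)<1$.

### 3.2 The scale independent parametrizations

The HIJING and HPC parametrizations examined in [1] set $\partial R_{F_2}/\partial t=0$. For given input quarks, let $R_{G,\rm flat}^\sigma$ be the value of Eq. (16) when $R_H$ is computed from Eq. (37) with zero slope. The true ratio is then

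$$
R_G^\sigma=R_{G,\rm flat}^\sigma+\frac{W_H*\big(F_2\,\partial_tR_{F_2}\big)_{Q_0}}{e_{\rm tot}^2\,G_\sigma}. \tag{38}
$$

For $\sigma+6t\ge1$, raising the slope anywhere in the window cannot lower the gluon ratio anywhere in it. In particular, a slope that is non-negative at all $x'\ge x$ implies $R_G^\sigma(x,t)\ge R_{G,\rm flat}^\sigma(x,t)$. This is the exact form of the argument of [1, 4, 6] against strong gluon shadowing. By Theorem 1(b), it holds for arbitrary inputs in no larger range of $\sigma$ and $t$.

### 3.3 The longitudinal structure function

After subtraction of its quark term, $F_L$ measures $p_LG$, with $p_L=1/[(n+2)(n+3)]$ [16]. The analogue of $W_H$ is $W_L=n^{-\sigma}E_{gg}/p_L$. The second term of Eq. (13) contributes positively to it, by Eq. (12) and

$$
\frac{p\,\gamma_{gq}}{p_L}=C_F\Big[1+\frac4n-\frac2{n+1}\Big]\Big[1+\frac2{(n+1)(n+2)}\Big]\succeq0 .
$$

The first term contributes

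$$
e^{c_gt}(n+2)^{2-\sigma-6t}\Big[1+\frac1{n+2}\Big]\exp{\cal L}\Big[6t\mu_g+\sigma\frac{1-z^2}y\Big]. \tag{39}
$$

This is positive if $\sigma+6t\ge2$. Otherwise $W_L$ grows without bound as $n\to\infty$, which a positive transform cannot do. Thus $W_L$ is positive exactly when $\sigma+6t\ge2$.

### 3.4 The comparison

The table lists the conditions under which each method gives pointwise bounds on $R_G$ for arbitrary inputs. The numerical ratios refer to four flavours.

| Method | Exact in LO | Pointwise bounds of the form (19) |
|---|---|---|
| Prytz relation [1, 4–6] | no | do not hold |
| Inversion at the scale of the data [9] | yes | do not hold |
| Evolution from $F_L$, Sec. 3.3 | yes | hold for $\alpha_s(Q_0)/\alpha_s(Q)\ge e^{\beta_0/6}\approx4$ |
| Evolution from the slope of $F_2$, Eq. (16) | yes | hold for $\alpha_s(Q_0)/\alpha_s(Q)\ge e^{\beta_0/12}\approx2$ |

## 4 Conclusions

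We have shown that in LO the nuclear gluon ratio is a weighted mean, with non-negative weights, of ratios measurable in DIS if and only if $\sigma+6t\ge1$. For the pointwise gluon this means that the coupling must have dropped by a factor of about two. For the number and the momentum of the gluons above $x$, no evolution is needed. The bounds require no parametrization, are attained by inputs obeying the sum rules, and pass errors from the data to the gluon with amplification factor one. They turn the approximate constraint of [1] into an exact two-sided one, valid at every $x$ in the window.

The result has limitations. It assumes leading twist and massless quarks. It needs data at a common scale $Q_0$, whereas in fixed-target experiments $x$ and $Q^2$ are correlated. Theorem 2 is asymptotic in the coupling, and we have not evaluated the negative weight at a physical value of $\alpha_s(Q_0)$. We also do not claim that the present DIS data give a narrower band than the global fits, which include collider data. Eq. (16) gives a band that is independent of their choice of input functions, and the measurements planned at the Electron-Ion Collider are well suited to evaluating it.
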